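\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\C}{\mathbb{C}}
\newcommand{\0}{\emptyset}
\newcommand{\ol}{\overline}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ta}{\theta}
\newcommand{\Da}{\Delta}
\newcommand{\diam}{\operatorname{diam}}

\begin{document}

\title[Solar Julia sets of positive area]
{A short proof that solar Julia sets of positive area exist}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Blokh, Buff, Ch\'eritat and Oversteegen proved that some quadratic Cremer
Julia sets of positive area are solar; in particular, almost every impression
in them is a point. We give a short proof in which their combinatorial model
is replaced by one disjointness condition on an invariant continuum. Together
with a theorem of Dudko and Lyubich, the argument also shows that every
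quadratic polynomial with a fixed Cremer point has a solar Julia set.
\end{abstract}

\maketitle

\section{Introduction}

The first polynomial Julia sets of positive area were constructed by Buff and
Ch\'eritat \cite{bc}. Some of them come from polynomials
$P_\al(z)=e^{2\pi i\al}z+z^2$, with $\al$ irrational, which are not
linearizable at $0$. As in \cite{bbco}, we call such a map a \emph{basic Cremer
polynomial} and call $0$ its \emph{Cremer point}.

The Julia set $J$ of a basic Cremer polynomial is a continuum which is not
locally connected, so one studies it through the impressions of external rays.
Recall that $J$ is \emph{connected im kleinen} at $x$ if $x$ has arbitrarily
small connected, not necessarily open, neighborhoods in $J$. Blokh and
Oversteegen found the following dichotomy (see \cite{bo} and
\cite[Theorem 1.1]{bbco}).

\begin{theorem}[Blokh--Oversteegen]\label{dich}
For a basic Cremer polynomial the following conditions are equivalent.
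\begin{enumerate}
\item Some impression misses the Cremer point.
\item Some impression is a point.
\item For every angle with a dense orbit under doubling (hence for almost every
angle), and for a dense set of periodic angles, the impression is a point which
lies in no other impression and at which $J$ is connected im kleinen.
\item $J$ is connected im kleinen at some point.
\item Some two impressions cannot be joined by a finite chain of impressions in
which consecutive members meet.
\end{enumerate}
\end{theorem}

The set $J$ is called \emph{solar} if these conditions hold, and a \emph{red
dwarf} if they fail. Our purpose is to give a short proof of the main result of
\cite{bbco}.

\begin{theorem}[Blokh--Buff--Ch\'eritat--Oversteegen]\label{main}
The Julia set of some basic Cremer polynomial is solar and has positive area.
\end{theorem}

The proof in \cite{bbco} starts from a Siegel polynomial of bounded type, whose
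Julia set is locally connected by Petersen's theorem \cite{pet}. The preimages
of the Siegel disk are coded by itineraries, and two strings of them, which
fork and converge to two periodic points, are selected. A large finite part of
this pattern is then transferred to a nearby Cremer polynomial. There the role
of the disk is played by the critical limit set, which is a continuum by a
theorem of Childers \cite{chi}.

We take from \cite{bbco} the plan of verifying condition (1) by joining two
landing points with shrinking pullbacks, and the use of the fact that
subcontinua of $J$ have connected intersections. We also use the same source of
examples, namely \cite{bc}. The simplification is that no pattern has to be
transferred. Let $M$ be an invariant continuum containing $0$ and the critical
point, and let $M'$ be its reflection in the critical point. It is enough that
$M\cap M'$ be disjoint from its own image (Lemma~\ref{crit}). A single chain of
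pullbacks of $M'$, chosen without any coding, then converges to the repelling
fixed point, and the symmetry of the polynomial supplies the second landing
point. For a Siegel disk of bounded type the condition says only that the
critical point is not fixed, and it survives perturbation. Thus we need neither
symbolic dynamics nor the theorems of Petersen and Childers.

Two other ideas are borrowed. In the Siegel case the chain just mentioned is
the familiar fixed drop-chain, or bubble ray (see \cite{pet, yz}). We obtain $M$
as a Hausdorff limit of Siegel disks of bounded type, which is how Dudko and
Lyubich construct their Mother Hedgehogs \cite{dl}. Much finer information on
the pullbacks of these sets has recently been obtained by Dudko and Lim
\cite{dlim}.

Whether red dwarfs exist was left open in \cite{bbco}. Lemma~\ref{crit} and the
Mother Hedgehog Theorem of \cite{dl} give the following answer, which we have
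not seen stated elsewhere. The proof of Theorem~\ref{main} does not use
\cite{dl}.

\begin{corollary}\label{all}
Every basic Cremer polynomial has a solar Julia set.
\end{corollary}

\section{Preliminaries}

\subsection{General facts and notation}

The critical point of $P_\al$ is $c_\al=-e^{2\pi i\al}/2$; it is not fixed. The
reflection $\psi_\al(z)=2c_\al-z$ interchanges the two points with a given
image. When $\al$ is understood we write $P$, $c$, $z'=\psi_\al(z)$ and
$X'=\psi_\al(X)$. For irrational $\al$ the fixed points of $P$ are $0$ and the
repelling point $\be=1-e^{2\pi i\al}$.

Let $\Phi$ be the inverse B\"ottcher map from $\{|w|>1\}$ onto the basin of
infinity. The \emph{external ray} of angle $t$ is
$R_t=\{\Phi(re^{2\pi it}):r>1\}$, and its \emph{impression} is the set of all
limits of sequences $\Phi(w_k)$ with $w_k\to e^{2\pi it}$. A fixed ray lands at
a repelling or parabolic fixed point \cite[\S18]{mil}, so $R_0$ lands at $\be$.
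Hence $R_{1/2}$ lands at $\be'$, and the two preimages of $\be'$ are the landing
points of $R_{1/4}$ and $R_{3/4}$.

A \emph{pullback} of a continuum $X$ is a component of $P^{-1}(X)$. The map
$P:P^{-1}(X)\to X$ is open and closed, so every non-empty clopen subset of
$P^{-1}(X)$ maps onto $X$. Therefore $X$ has at most two pullbacks, and each of
them maps onto $X$.

A continuum which does not separate the plane has arbitrarily small
neighborhoods which are Jordan disks (use level curves of the Riemann map of
its complement).

\subsection{Siegel polynomials}\label{siegel}

An irrational number is of \emph{bounded type} if the entries $a_1,a_2,\dots$
of its continued fraction are bounded. Let $\mathcal S_N$ be the set of such
numbers with $a_k\ge N$ for all $k\ge1$. If $\ta$ is of bounded type, then by
the theorem of Douady, Ghys, Herman and \'Swi\c{a}tek (see \cite{dou} and
\cite[\S1.2]{bc}) the closed Siegel disk $\Da_\ta$ of $P_\ta$ is a closed Jordan
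disk with $c_\ta\in\partial\Da_\ta$. The linearizing map extends to the
boundary, so $P_\ta|_{\Da_\ta}$ is conjugate to an irrational rotation of the
closed unit disk. In particular the critical orbit is dense in
$\partial\Da_\ta$, and $P_\ta$ is injective on $\Da_\ta$, which means that
\begin{equation}\label{touch}
\Da_\ta\cap\psi_\ta(\Da_\ta)=\{c_\ta\}.
\end{equation}

\subsection{Basic Cremer polynomials}

The examples come from the following result of \cite{bc}; we use the numbering
of the arXiv version. Part (a) is Proposition 11. Part (b) is the construction
proving Theorem 1, which iterates Proposition 3. It may start at any element of
$\mathcal S_N$, and its steps may be taken as short as one wishes.

\begin{theorem}[Buff--Ch\'eritat]\label{bc}
If $N$ is large enough, the following hold for every $\ta\in\mathcal S_N$.
\begin{enumerate}
\item[(a)] Given a neighborhood $U$ of $\Da_\ta$, the critical orbit of $P_\al$
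lies in $U$ for all $\al\in\mathcal S_N$ close enough to $\ta$.
\item[(b)] Arbitrarily close to $\ta$ there are numbers $\al\in\ol{\mathcal S_N}$
for which $P_\al$ is a basic Cremer polynomial with a Julia set of positive
area.
\end{enumerate}
\end{theorem}

Now let $P$ be any basic Cremer polynomial. It has no bounded Fatou components,
so $J$ is the set of points with bounded orbits. The next two lemmas are
standard. The second is a case of the Shrinking Lemma, which goes back to Fatou
(see \cite{lm}).

\begin{lemma}\label{tree}
No subcontinuum of $J$ separates the plane, and any two subcontinua of $J$ have
a connected (possibly empty) intersection.
\end{lemma}

\begin{proof}
The basin of infinity is connected and dense in $\C$, so every set containing
it is connected. This proves the first claim. The second follows by
Janiszewski's theorem: if two plane continua have a disconnected intersection,
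then their union separates the plane \cite[\S61]{kur}.
\end{proof}

\begin{lemma}\label{shrink}
Let $A_1,A_2,\dots$ be subcontinua of $J$ with $P(A_{n+1})=A_n$. If $A_1$ misses
the closure of the critical orbit, then $\diam A_n\to0$.
\end{lemma}

\begin{proof}
By Lemma~\ref{tree}, $A_1$ lies in an open Jordan disk $V$ which misses the
critical orbit. Then $A_{n+1}=g_n(A_1)$ for a univalent branch $g_n:V\to\C$ of
$P^{-n}$. The maps $g_n$ are uniformly bounded, so by Montel's theorem it is
enough to show that all their limits are constant. Suppose that $g_{n_k}\to g$
with $g$ non-constant, and take $a\in A_1$. By Rouch\'e's theorem some
neighborhood $D$ of $g(a)\in J$ lies in $g_{n_k}(V)$ for all large $k$. Then
$P^{n_k}(D)\subset V$, although $D$ meets the basin of infinity, a
contradiction.
\end{proof}

\section{Main theorem}

In the two lemmas of this section $P$ is a basic Cremer polynomial. The first
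is the separation argument with which \cite{bbco} ends.

\begin{lemma}\label{sep}
If two distinct rays $R_s$, $R_t$ land on a continuum $C\subset J\setminus\{0\}$,
then $J$ is solar.
\end{lemma}

\begin{proof}
The set $\Gamma=R_s\cup C\cup R_t$ is closed and connected, and it misses some
closed round disk $D$ centered at $0$. Suppose that $D$ meets rays $R_u$ and
$R_v$ with $u$ and $v$ in different components of the circle minus $\{s,t\}$.
Follow both rays from infinity to their first points in $D$, and join these
points by a chord. We get a Jordan curve through $\infty$ which misses $\Gamma$
and separates the ends of $R_s$ and $R_t$ at infinity. This is impossible, since
$\Gamma$ is connected. So all rays with angles in one of the two open arcs miss
$D$, and their impressions miss $0$.
\end{proof}

\begin{lemma}\label{crit}
Let $M$ be a continuum with $0,c\in M$ and $P(M)=M$, and put $Z=M\cap M'$. If
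$P(Z)\cap Z=\0$, then $J$ is solar.
\end{lemma}

\begin{proof}
We have $P(M')=M$, and both $M$ and $M'$ lie in $J$. The set $Z$ contains no
fixed point, so $0\notin M'$. We will use twice the following fact:
\begin{equation}\tag{$*$}
\text{a continuum $X\subset J$ which meets both $M$ and $M'$ meets $Z$.}
\end{equation}
Indeed, $M\cup M'$ is a continuum because $c\in Z$. By Lemma~\ref{tree} the set
$X\cap(M\cup M')$ is connected, so its non-empty closed parts $X\cap M$ and
$X\cap M'$ intersect.

\smallskip
\emph{A chain of pullbacks.} Put $A_0=M'$ and $x_0=c$, and choose $x_1\in M'$
with $P(x_1)=x_0$. Suppose that we have a continuum $A_n$ and points
$x_n,x_{n+1}\in A_n$ with $P(x_{n+1})=x_n$. Let $A_{n+1}$ be the pullback of
$A_n$ containing $x_{n+1}$. It maps onto $A_n$, so we can choose
$x_{n+2}\in A_{n+1}$ with $P(x_{n+2})=x_{n+1}$ and continue.

The continuum $A_1$ meets $M'$ at $x_1$. If it also met $M$, then by $(*)$ it
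would contain a point $z\in Z$, and we would have
$P(z)\in P(M)\cap P(A_1)=Z$. So $A_1$ misses $M$. As $M$ is invariant, so does
every $A_n$ with $n\ge1$. As $M$ contains the critical orbit,
Lemma~\ref{shrink} gives $\diam A_n\to0$.

\smallskip
\emph{The chain converges to $\be$.} Let $F\ne\0$ be the set of limit points of
the sequence $(x_n)$. These points are fixed, since
$|P(x_{n+1})-x_{n+1}|\le\diam A_n$. The set
\[
Y=F\cup A_1\cup A_2\cup\cdots
\]
is the closure of the connected set $\bigcup_{n\ge1}A_n$, so it is a continuum
in $J$. It meets $M'$ at $x_1$, and it misses $Z$ because $F$ and all $A_n$,
$n\ge1$, do. By $(*)$ it misses $M$. Hence $0\notin Y$ and $F=\{\be\}$. Thus
$P(Y)=M'\cup Y$ is a continuum which contains $\be$ and misses $0$.

\smallskip
\emph{A second landing point.} The continuum $Y'$ contains $\be'$ and the point
$x_1'\in M=P(M')$. So some pullback $B$ of $Y'$ meets $M'$. Since $P(B)=Y'$, the
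set $B$ contains a preimage of $\be'$. Since $P^2(B)=P(Y)$ misses $0$, so does
$B$. Therefore
\[
C=Y\cup M'\cup B
\]
is a continuum in $J\setminus\{0\}$ on which $R_0$ and one of the rays
$R_{1/4}$, $R_{3/4}$ land. Lemma~\ref{sep} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Fix $N$ and $\ta\in\mathcal S_N$ as in Theorem~\ref{bc}. Choose a small open
round disk $W$ about $c_\ta$ with $P_\ta(\ol W)\cap\ol W=\0$. By \eqref{touch}
there is a closed Jordan disk $U$, containing $\Da_\ta$ in its interior, with
$U\cap\psi_\ta(U)\subset W$. By compactness, for all $\al$ in some open interval
$I\ni\ta$ we still have
\begin{equation}\label{open}
U\cap\psi_\al(U)\subset W,\qquad P_\al(W)\cap W=\0.
\end{equation}
By Theorem~\ref{bc}(a) we may shrink $I$ so that for all
$\al\in\mathcal S_N\cap I$ we have $\partial\Da_\al\subset U$, and hence
$\Da_\al\subset U$.

By Theorem~\ref{bc}(b) there are $\al_n\in\mathcal S_N\cap I$ converging to some
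$\al\in I$ for which $P_\al$ is a basic Cremer polynomial with a Julia set of
positive area. Along a subsequence the disks $\Da_{\al_n}$ converge in the
Hausdorff metric to a continuum $M\subset U$. The properties
$0,c_{\al_n}\in\Da_{\al_n}$ and $P_{\al_n}(\Da_{\al_n})=\Da_{\al_n}$ pass to the
limit, so $0,c_\al\in M$ and $P_\al(M)=M$. By \eqref{open} the set
$Z=M\cap\psi_\al(M)$ lies in $W$ and is disjoint from $P_\al(Z)$. By
Lemma~\ref{crit} the Julia set of $P_\al$ is solar.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{all}]
The Mother Hedgehog Theorem \cite[Theorem 1.2]{dl} states that for every
irrational $\al$ there is a non-separating continuum $H$, containing $0$ and
$c_\al$, which $P_\al$ maps homeomorphically onto itself. Injectivity gives
$H\cap H'=\{c_\al\}$, so Lemma~\ref{crit} applies with $M=H$.
\end{proof}

\end{document}
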